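\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Sharp weak-type estimates for positive dyadic shifts]{A short proof of the sharp weak-type estimates for positive dyadic shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the formula of Rey and Reznikov for the largest possible level set of a positive dyadic shift. The upper bound follows from one application of the Cauchy--Schwarz inequality and one integration. The lower bound comes from multiples of indicator functions, on which the shift is computed by summing a geometric progression.
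\end{abstract}

\maketitle

\section{Introduction}

This note concerns the size of the level sets of the positive dyadic shift
\[
	\mathcal{A}f=\sum_{J\in\mathcal{D}(I)}\alpha_J\avg{f}{J}\one_J .
\]
We write $\mathcal{D}(I)$ for the family of half-open dyadic subintervals of a bounded interval $I$, and $\avg{f}{J}$ for the mean of $f$ over $J$. The coefficients $\alpha_J$ are nonnegative and form a \emph{Carleson sequence with constant at most $1$}, which means that
\begin{equation}\label{Carleson}
	\sum_{J\in\mathcal{D}(K)}\alpha_J|J|\leq|K|\qquad\text{for every }K\in\mathcal{D}(I).
\end{equation}
The number $|I|^{-1}\sum_{J\in\mathcal{D}(I)}\alpha_J|J|$ will be called the \emph{mass} of the sequence. By \eqref{Carleson} it is at most $1$.

Such operators owe their importance to the fact that they control singular integrals, see \cite{Lerner} and \cite{LN}. Their exact weak-type $(1,1)$ behavior was determined by G.~Rey and A.~Reznikov \cite[Theorem 1.1]{RR}, and our aim is a simpler proof of their result:

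\begin{theorem}[Rey--Reznikov]\label{Main}
	For $t,\lambda>0$ and $0<A\leq1$, let $\mathbb{B}(t,A,\lambda)$ be the supremum of
	\[
		\frac{1}{|I|}\bigl|\{x\in I:\,\mathcal{A}f(x)>\lambda\}\bigr|
	\]
	over all $f\geq0$ with $\avg{f}{I}=t$ and all nonnegative sequences of mass $A$ satisfying \eqref{Carleson}. Then
	\[
		\mathbb{B}(t,A,\lambda)=
		\begin{cases}
			\dfrac{2At}{A\lambda+t} & \text{if } t\leq A\lambda,\\[10pt]
			\sqrt{At/\lambda} & \text{if } A\lambda\leq t\leq\lambda/A,\\[4pt]
			1 & \text{if } t>\lambda/A.
		\end{cases}
	\]
\end{theorem}

The best constant in the weak-type inequality, also due to \cite{RR}, is a consequence:

\begin{corollary}\label{Weak}
	Let $I=[0,1)$ and assume \eqref{Carleson}. If $f\geq0$ and $\lambda\geq\|f\|_{L^1}>0$, then
	\[
		\bigl|\{\mathcal{A}f>\lambda\}\bigr|\leq\frac{2\|f\|_{L^1}}{\lambda+\|f\|_{L^1}}.
	\]
	Moreover $\|\mathcal{A}f\|_{L^{1,\infty}}\leq2\|f\|_{L^1}$ for every $f\in L^1$. Neither bound can be improved uniformly over the sequences satisfying \eqref{Carleson}.
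\end{corollary}

The proof in \cite{RR}, which is the only one we know of, uses the Bellman function technique. A supersolution is built by hand, its concavity is checked, and an induction on scales gives the upper bound. Sharpness is then obtained by iterating a concavity inequality and passing to the limit in a Riemann sum, and the extremizers are produced by a fixed point argument. The same technique has since been applied to binary Carleson sequences: see \cite{HPSZ} for general functions, \cite{HRS} for indicators and \cite{AHHM} for constants. The introduction of \cite{HRS} also gives references to work of A.~Os\k{e}kowski on weak-type $(p,p)$ and $L\log L$ estimates.

We use no supersolution, and we treat all levels at once. For $I=[0,1)$, the distribution function $u$ of $\mathcal{A}f$ turns out to satisfy
\[
	\int_r^\infty u(s)^2\,ds\leq t\min\{A,u(r)\}\qquad(r\geq0),
\]
and the upper bound follows by solving this inequality. We have not found it in the literature, but the tools around it are classical. Stopping an increasing process when it first exceeds a level, in order to bound a tail integral, is the idea of the Garsia--Neveu lemma \cite{Garsia}, \cite{Neveu}. Reading a bound on a tail integral as a differential inequality is a standard device in elliptic theory \cite[Chapter 2]{LU}. Our examples follow the same mechanism as those of \cite{RR}, but we write them down directly, using nested sets of the kind employed by A.~Melas \cite{Melas} for the dyadic maximal operator. No result from these works is needed in the proofs.

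Section 2 contains the inequality for $u$. In Section 3 we integrate it and obtain the upper bound in Theorem \ref{Main}. Section 4 gives the examples and completes the proofs of the theorem and its corollary. After a translation and a dilation we may take $I=[0,1)$, and we do so from now on.

\section{The stopping time technique}

In this section and the next we fix $f\geq0$ with $\int_If=t>0$, and a nonnegative sequence which satisfies \eqref{Carleson} and has mass \emph{at most} $A$, where $0<A\leq1$. For $s,r\geq0$ put
\[
	u(s)=\bigl|\{\mathcal{A}f>s\}\bigr|\qquad\text{and}\qquad G(r)=\int_r^\infty u(s)^2\,ds.
\]

\begin{lemma}[Main inequality]\label{Tail}
	For every $r\geq0$ we have $G(r)\leq t\min\{A,u(r)\}$.
\end{lemma}

\begin{proof}
	For $J\in\mathcal{D}(I)$ consider the partial sum $S_J=\sum_{K\supseteq J}\alpha_K\avg{f}{K}$. For $s\geq0$, let $\mathcal{M}_s$ be the family of maximal dyadic intervals $J$ with $S_J>s$. Since $\mathcal{A}f(x)=\sup_{J\ni x}S_J$, this family is a partition of $\{\mathcal{A}f>s\}$. The partial sums do not decrease when we pass to a subinterval, so
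	\begin{equation}\label{Crossing}
		J\in\mathcal{M}_s\quad\Longleftrightarrow\quad S_J-\alpha_J\avg{f}{J}\leq s<S_J.
	\end{equation}
	In particular $\avg{f}{J}>0$ for $J\in\mathcal{M}_s$, and the Cauchy--Schwarz inequality gives
	\[
		u(s)^2=\Bigl(\sum_{J\in\mathcal{M}_s}|J|\Bigr)^2
		\leq\Bigl(\sum_{J\in\mathcal{M}_s}\avg{f}{J}|J|\Bigr)\Bigl(\sum_{J\in\mathcal{M}_s}\frac{|J|}{\avg{f}{J}}\Bigr)
		\leq t\sum_{J\in\mathcal{M}_s}\frac{|J|}{\avg{f}{J}}.
	\]
	Now integrate over $s>r$. By \eqref{Crossing}, the set of $s>r$ for which a given $J$ belongs to $\mathcal{M}_s$ has length at most $\alpha_J\avg{f}{J}$, and it is empty unless $S_J>r$. The averages of $f$ therefore cancel, and we are left with
	\[
		G(r)\leq t\sum_{J:\,S_J>r}\alpha_J|J|.
	\]
	The last sum is at most $A$. Each $J$ occurring in it lies in some $K\in\mathcal{M}_r$, so by \eqref{Carleson} the sum is also at most $\sum_{K\in\mathcal{M}_r}|K|=u(r)$.
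\end{proof}

\section{Finding the upper bound}

\begin{proposition}\label{Upper}
	For every $\lambda>0$ we have $u(\lambda)\leq\min\{1,\sqrt{At/\lambda}\}$. If $t\leq A\lambda$, then also $u(\lambda)\leq 2At/(A\lambda+t)$.
\end{proposition}

\begin{proof}
	Clearly $u\leq1$, and we may assume that $u(\lambda)>0$. Let $0\leq r<\lambda$. As $u$ is nonincreasing, $G(r)\geq(\lambda-r)u(\lambda)^2>0$. Thus $G$ is Lipschitz and bounded away from zero on $[0,r]$, and Lemma \ref{Tail} shows that
	\[
		\Bigl(\frac1G\Bigr)'=\frac{u^2}{G^2}\geq\frac1{t^2}\quad\text{a.e. on }[0,r],
		\qquad\text{and}\qquad\frac1{G(0)}\geq\frac1{At}.
	\]
	Integrating, we get $1/G(r)\geq(r+t/A)/t^2$. Together with the lower bound for $G(r)$ this yields
	\begin{equation}\label{Family}
		u(\lambda)^2\leq\frac{t^2}{(\lambda-r)(r+t/A)}.
	\end{equation}
	The choice $r=0$ proves the first claim. If $t\leq A\lambda$ we can take $r=(\lambda-t/A)/2$. Both factors in the denominator then equal $(A\lambda+t)/(2A)$, which proves the second.
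\end{proof}

\begin{remark}
	Only the nesting of the dyadic intervals has been used. The same proof therefore applies to the dyadic subcubes of a cube in $\mathbb{R}^d$, with any Borel probability measure on that cube in place of Lebesgue measure (cubes of measure zero being ignored).
\end{remark}

\section{Optimality}

We will use the following fact. If $J=[a,b)$ is dyadic and $0<q\leq1$, then its left portion $[a,a+q|J|)$ is partitioned by the maximal dyadic intervals which it contains. We call this countable family the \emph{dyadic partition} of the portion. If $q<1$, its members are strictly smaller than $J$.

For large $t$ a single family of disjoint intervals is enough.

\begin{proposition}\label{LowerEasy}
	If $t>A\lambda$, then $\mathbb{B}(t,A,\lambda)\geq\min\{1,\sqrt{At/\lambda}\}$.
\end{proposition}

\begin{proof}
	Take any $p\in[A,1]$ with $p<\sqrt{At/\lambda}$. Let $f=(t/p)\one_{[0,p)}$, and let $\alpha_J=A/p$ for $J$ in the dyadic partition of $[0,p)$ and $\alpha_J=0$ otherwise. Then $\avg{f}{I}=t$ and the mass is $A$. Condition \eqref{Carleson} holds because these intervals are disjoint and $A/p\leq1$. On $[0,p)$ we have $\mathcal{A}f=At/p^2>\lambda$, so $\mathbb{B}(t,A,\lambda)\geq p$. Since $A<\sqrt{At/\lambda}$, we can choose $p$ arbitrarily close to $\min\{1,\sqrt{At/\lambda}\}$.
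\end{proof}

For small $t$ the proof of Lemma \ref{Tail} suggests what to look for: the averages of $f$ should be the same on all the intervals of $\mathcal{M}_s$, and \eqref{Carleson} should be an equality on each of them. We achieve this by repeatedly keeping a fixed proportion of every interval, and letting the coefficient of the interval be the proportion discarded.

\begin{proposition}\label{LowerMain}
	If $t\leq A\lambda$, then $\mathbb{B}(t,A,\lambda)\geq 2At/(A\lambda+t)$.
\end{proposition}

\begin{proof}
	Fix $0<p<2At/(A\lambda+t)$, and note that $p<A$. For an integer $n\geq1$ set $q=(p/A)^{1/n}<1$. Let $\mathcal{F}_0$ be the dyadic partition of $[0,A)$. For $0\leq k<n$, obtain $\mathcal{F}_{k+1}$ from $\mathcal{F}_k$ by replacing each interval $J$ with the dyadic partition of its left portion of length $q|J|$. No interval belongs to two of these families. Let $E_k$ be the union of $\mathcal{F}_k$, and put $E_{n+1}=\varnothing$. By construction,
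	\begin{equation}\label{Density}
		|J\cap E_n|=q^{n-k}|J|\quad\text{for }J\in\mathcal{F}_k,\qquad\text{and}\qquad|E_n|=q^nA=p.
	\end{equation}
	Define
	\[
		f=\frac tp\one_{E_n},\qquad
		\alpha_J=\begin{cases}
			1-q & \text{if } J\in\mathcal{F}_0\cup\dots\cup\mathcal{F}_{n-1},\\
			1 & \text{if } J\in\mathcal{F}_n,\\
			0 & \text{otherwise.}
		\end{cases}
	\]
	Then $\avg{f}{I}=t$. For $J\in\mathcal{F}_k$ and $0\leq k\leq n$ we have $\alpha_J|J|=|J\setminus E_{k+1}|$. The sets $J\setminus E_{k+1}$ are pairwise disjoint, so \eqref{Carleson} holds. Their union is $[0,A)$, so the mass is $A$.

	A point of $E_n$ lies in exactly one interval of each family $\mathcal{F}_k$. Hence, by \eqref{Density}, on $E_n$ we have
	\[
		\mathcal{A}f=\frac tp\Bigl(1+(1-q)\sum_{k=0}^{n-1}q^{n-k}\Bigr)
		=\frac tp\bigl(1+q(1-q^n)\bigr)
		=\frac tp+q\Bigl(\frac tp-\frac tA\Bigr).
	\]
	As $n\to\infty$ we have $q\to1$, and this value tends to $2t/p-t/A$, which exceeds $\lambda$ by the choice of $p$. For large $n$ the set $\{\mathcal{A}f>\lambda\}$ thus contains $E_n$, and so $\mathbb{B}(t,A,\lambda)\geq p$. It remains to let $p$ increase to $2At/(A\lambda+t)$.
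\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
	For $t\leq A\lambda$, combine Propositions \ref{Upper} and \ref{LowerMain}. For $t>A\lambda$, Propositions \ref{Upper} and \ref{LowerEasy} give $\mathbb{B}(t,A,\lambda)=\min\{1,\sqrt{At/\lambda}\}$, which accounts for the other two cases. At $t=A\lambda$ the first two formulas agree, both being equal to $A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Weak}]
	Since $|\mathcal{A}f|\leq\mathcal{A}|f|$, we may assume that $f\geq0$ and $t=\|f\|_{L^1}>0$. Proposition \ref{Upper} with $A=1$ applies to every sequence satisfying \eqref{Carleson}, and gives the first bound. It follows that $\lambda u(\lambda)\leq2t$ for $\lambda\geq t$, and for $\lambda<t$ this is trivial. The first bound equals $\mathbb{B}(t,1,\lambda)$, so it is sharp. So is the constant $2$, because $\lambda\,\mathbb{B}(t,1,\lambda)\to2t$ as $\lambda\to\infty$.
\end{proof}

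\end{document}
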